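\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{The Dual Baer Criterion for self-injective regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16D40, 03E35. Secondary: 16E50, 16D50, 03E45, 03E55.}
\keywords{$R$-projective module, self-injective ring, von Neumann regular ring, Weak Diamond Principle, weakly compact cardinal.}

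\begin{abstract}
In 1976, Faith asked which rings satisfy the Dual Baer Criterion (DBC), the assertion that all $R$-projective modules are projective. Assuming V = L, we answer this question for all one-sided self-injective von Neumann regular rings of cardinality at most $2^{\aleph_0}$: DBC holds exactly for the direct products of simple artinian rings of bounded length. In particular, DBC is consistent for rings such as $\mathbb C^\omega$, which are neither semiartinian nor hereditary. In ZFC, we show that DBC fails for all rings of unbounded index in this class, and for every product of skew-fields indexed by a weakly compact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

By Baer's Criterion \cite{B}, injectivity of a module over a ring $R$ can be tested on the inclusions of right ideals into $R$. The dual test uses the projections $R\to R/I$. The modules that pass it are called $R$-projective, and $R$ satisfies the Dual Baer Criterion (DBC) if all of them are projective. Sandomierski \cite{S} proved DBC for right perfect rings, and Faith \cite[p.~175]{F} asked for a description of all rings with this property.

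The answer depends on set theory. Under Shelah's Uniformization Principle (SUP), only the right perfect rings satisfy DBC \cite{AIPY}. On the other hand, Trlifaj \cite{T1} found a non-perfect ring that satisfies DBC under V = L. He extended this to the small semiartinian regular rings with primitive factors artinian, first of finite Loewy length \cite{T2}, and then of countable Loewy length \cite{T3}. In \cite{T2}, he asked where the line runs between the rings for which DBC is refutable and those for which it is independent of ZFC. The rings in these positive results are all semiartinian and hereditary, and the proofs use a test for projectivity that is inherited by submodules.

Self-injective regular rings are the natural candidates of a different kind. Over an infinite product of skew-fields, DBC holds for all countably generated modules \cite[Example 2.5]{T1}. Over rings of linear transformations of infinite dimensional spaces, it also holds for various classes of small modules, see \cite[Example 2.6]{T1} and \cite[Example 2.6]{T2}. The case of arbitrary modules was left open. The earlier method does not apply to it, since a self-injective ring is hereditary only if it is completely reducible \cite{O1}.

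Our main result, Theorem \ref{main}, solves Faith's problem under V = L for all left or right self-injective regular rings of cardinality $\le 2^{\aleph_0}$. \emph{Such a ring satisfies DBC if and only if it is a direct product $\prod_i M_{n_i}(K_i)$, where the $K_i$ are skew-fields and the $n_i$ are bounded.} Only the Weak Diamond Principle and GCH are used. The proof has three parts:
\begin{enumerate}
\item for the rings of unbounded index, DBC fails in ZFC (Theorem \ref{unbounded});
\item for the abelian rings with zero socle, DBC fails under CH (Theorem \ref{atomless});
\item for countable products of skew-fields, DBC holds under the Weak Diamond and GCH (Theorem \ref{product}).
\end{enumerate}
To our knowledge, (3) gives the first rings for which DBC is consistent and which are not semiartinian on either side. We also show that the classification does not extend to products indexed by a weakly compact cardinal (Theorem \ref{wc}).

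\medskip
Modules are right modules, and \emph{regular} means von Neumann regular. A regular ring is \emph{abelian} if its idempotents are central; all its one-sided ideals are then two-sided. A ring has \emph{bounded index} if there is an $n$ such that $x^n=0$ for all its nilpotent elements $x$.

For a class $\mathcal C$ of modules, $M$ is \emph{$\mathcal C$-filtered} if it is the union of a continuous well-ordered chain of submodules that starts at $0$ and has its consecutive factors in $\mathcal C$, up to isomorphism. For a regular uncountable cardinal $\kappa$, a \emph{$\kappa$-filtration} of a set (of a module) is a continuous increasing chain of length $\kappa$ that exhausts it and consists of subsets of cardinality $<\kappa$ (of $<\kappa$-generated submodules). Our general references are \cite{AF}, \cite{EM}, \cite{GT} and \cite{G}.

\section{$R$-projective modules}

For a right ideal $I$, let $\pi_I:R\to R/I$ be the projection. A module $M$ is \emph{$\pi_I$-projective} if every homomorphism $M\to R/I$ factors through $\pi_I$. Thus $M$ is $R$-projective if it is $\pi_I$-projective for all $I$. As in \cite{AB}, $M$ is \emph{max-projective} if it is $\pi_\m$-projective for all maximal right ideals $\m$.

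\begin{lemma}\label{basic}
\begin{enumerate}
\item DBC is Morita invariant, and it holds for $R_1\times R_2$ if and only if it holds for both $R_1$ and $R_2$.
\item \cite[Proposition 2.6]{AIPY} If $R$ is right self-injective, then $M$ is $R$-projective if and only if $\Ext^1_R(M,I)=0$ for all right ideals $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[16.12]{AF}, $M$ is $R$-projective if and only if $\Hom_R(M,-)$ is exact on all short exact sequences with finitely generated middle term. This gives (1). For (2), apply $\Hom_R(M,-)$ to $0\to I\to R\to R/I\to0$.
\end{proof}

Over a regular ring, finitely generated submodules of projective modules are direct summands \cite[Theorem 1.11]{G}. We will use this freely, together with the following structure theorem.

\begin{lemma}\label{structure}
Let $R$ be a left or right self-injective regular ring of bounded index. Then $R$ is a finite product of full matrix rings over abelian regular self-injective rings, each of which either is a direct product of skew-fields or has zero socle.
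\end{lemma}
\begin{proof}
By \cite[Theorem 7.20]{G}, $R$ is a finite product of full matrix rings over abelian regular rings. These are self-injective on one side, hence on both \cite[Corollary 3.9]{G}. Let $A$ be one of them, let $e_i$ be its primitive idempotents, and let $eA$ be an injective hull of $\bigoplus_i e_iA$ in $A$. The map $eA\to\prod_i e_iA$ is one-to-one because $\bigoplus_i e_iA$ is essential in $eA$, and onto because $A$ is self-injective. Each $e_iA$ is a skew-field, and $(1-e)A$ has zero socle.
\end{proof}

\section{Two classes of rings that fail DBC}

Our first obstruction is a module that has no small factors. Counting arguments of this kind go back to Osofsky \cite{O2}; Tyukavkin \cite{Ty} used related ones for simple modules over self-injective regular rings.

\begin{lemma}\label{count}
Let $R$ be any ring, and $\lambda$ an infinite cardinal with $\card(R)<2^\lambda$. Suppose that a cyclic module $U\neq0$ has endomorphisms $u_a,v_a$ $(a<\lambda)$ such that $v_au_a=1$, and $v_bu_a=0$ for $a\ne b$. Then DBC fails for $R$.
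\end{lemma}
\begin{proof}
Let $E$ be the injective hull of $U$, and let $C$ be the sum of the images of all homomorphisms $U\to E$. Consider a non-zero homomorphism $f:C\to N$, and choose $\varphi:U\to E$ with $f\varphi\neq0$.

The $u_a$ are monomorphisms, and the sum $\sum_a u_a(U)$ is direct. So for each $X\subseteq\lambda$, the injectivity of $E$ yields $\varphi_X:U\to E$ such that $\varphi_Xu_a=\varphi$ for $a\in X$, and $\varphi_Xu_a=0$ for $a\notin X$. The maps $f\varphi_X:U\to N$ are pairwise distinct. As $U$ is cyclic, $\card(N)\ge2^\lambda$.

Therefore $\Hom_R(C,R/I)=0$ for every right ideal $I$, so $C$ is $R$-projective. It is not projective, because $C\ne0$ and $\Hom_R(C,R)=0$.
\end{proof}

Let $\Omega$ be the set of all sequences $(s_0,\dots,s_{n-1})$ of natural numbers such that $n\ge2$ and $s_i<n$ for all $i$. A partial injective map from $\Omega$ to $\Omega$ is \emph{admissible} if it preserves the lengths of sequences.

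\begin{lemma}\label{units}
Let $R$ be a left or right self-injective regular ring of unbounded index. Then we can assign to each admissible map $\sigma$ an element $[\sigma]\in R$ so that $[\sigma][\tau]=[\sigma\circ\tau]$, and $[\sigma]=0$ if and only if $\sigma$ is empty.
\end{lemma}
\begin{proof}
If $\sigma\mapsto[\sigma]$ works for $R^{\rm op}$, then $\sigma\mapsto[\sigma^{-1}]$ works for $R$. So we can assume that $R$ is right self-injective. Call a finitely generated projective module \emph{wide} if for every $k$ it contains a copy of $A^k$ for some $A\ne0$. We can always take $A$ cyclic. By \cite[Theorem 7.2]{G}, $R_R$ is wide.

We claim that if $P\oplus Q$ is wide, then so is $P$ or $Q$. Let $A^{2k}$ embed in $P\oplus Q$, with $A\ne0$ cyclic. The refinement property \cite[Theorem 2.8]{G} gives decompositions $A=B_i\oplus C_i$ $(i<2k)$ such that $\bigoplus_iB_i$ embeds in $P$ and $\bigoplus_iC_i$ embeds in $Q$. A submodule of $A$ either meets $B_i$ non-trivially or embeds in $C_i$. So, shrinking $A$ at most $2k$ times, we obtain $D\neq0$ which for each $i$ embeds in $B_i$ or in $C_i$. Then $D^k$ embeds in $P$ or in $Q$. As $k$ was arbitrary, the claim follows.

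Given a wide module $P$ and a number $k$, write $P\cong A^k\oplus A^k\oplus P'$ with $A\ne0$. Then $P$ embeds in $(A^k\oplus P')^2$, so $A^k\oplus P'$ is wide by the claim. Repeating this step, we find a right ideal of $R$ of the form $X=\bigoplus_{s\in\Omega}A_{|s|}$, where $|s|$ is the length of $s$ and all $A_n\neq 0$.

An admissible map $\sigma$ defines an endomorphism of $X$: it sends the $s$th summand identically onto the $\sigma(s)$th one if $\sigma(s)$ is defined, and to zero otherwise. Let $eR$ be an injective hull of $X$ in $R$. Since $R$ is non-singular, each endomorphism of $X$ has a unique extension to $eR$. This embeds the ring $\End(X)$ in $\End(eR)\cong eRe$, and we let $[\sigma]$ be the image of the endomorphism defined by $\sigma$.
\end{proof}

\begin{theorem}\label{unbounded}
Let $R$ be a left or right self-injective regular ring of unbounded index with $\card(R)<2^{2^{\aleph_0}}$. Then DBC fails for $R$.
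\end{theorem}
\begin{proof}
For $j\ge1$, let $Z_j$ be the set of all $s\in\Omega$ of length $>j$ whose first $j$ terms are zero, and put $e_j=[\mathrm{id}_{Z_j}]$. The $e_j$ form a decreasing sequence of non-zero idempotents. Hence
$$I=\{r\in R\mid e_jr=0\text{ for some }j\}$$
is a proper right ideal. Put $U=R/I$.

Choose a family of $2^{\aleph_0}$ functions $a$, with $0\le a(n)<n$ for $n\ge2$, such that any two of them agree at only finitely many places. (For $x\in2^\omega$, take for $a(n)$ the number whose binary digits are the first $\lfloor\log_2n\rfloor$ terms of $x$.) Define admissible maps $\sigma_a:Z_1\to\Omega$ by
$$\sigma_a(0,s_1,\dots,s_{n-1})=(s_1,\dots,s_{n-1},a(n)),$$
and put $u_a=[\sigma_a]$ and $v_a=[\sigma_a^{-1}]$.

We have $\sigma_a^{-1}(Z_j)\subseteq Z_j$ and $\sigma_a(Z_{j+1})\subseteq Z_j$. Therefore $e_ju_a=e_ju_ae_j$ and $e_{j+1}v_a=e_{j+1}v_ae_j$. It follows that $u_aI\subseteq I$ and $v_aI\subseteq I$, so left multiplications by $u_a$ and $v_a$ are endomorphisms of $U$.

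The element $v_au_a=e_1$ acts on $U$ as the identity, since $(1-e_1)R\subseteq I$. For $a\ne b$, the map $\sigma_b^{-1}\circ\sigma_a$ is finite. So $e_jv_bu_a=0$ for large $j$, and $v_bu_a$ acts on $U$ as zero. Now apply Lemma \ref{count} with $\lambda=2^{\aleph_0}$.
\end{proof}

Over an abelian regular ring, every non-zero module has a simple factor, so a different obstruction is needed. We build an uncountable family of non-projective modules such that each ideal detects only countably many of them, in the manner of a Luzin set. We then glue them along an almost disjoint family, as is usual in constructions of almost free modules \cite{EM}.

\begin{theorem}\label{atomless}
Assume CH. Let $R\ne0$ be an abelian regular self-injective ring with zero socle and $\card(R)\le2^{\aleph_0}$. Then there is an $\aleph_1$-generated $R$-projective module which is not projective.
\end{theorem}
\begin{proof}
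By self-injectivity, an uncountable orthogonal set of non-zero idempotents would produce $2^{\aleph_1}$ elements of $R$. So all such sets are countable, and by CH we can list the maximal ones as $(D_\alpha\mid\alpha<\omega_1)$.

Since $\Soc R=0$, no idempotent is primitive. Hence for each $\delta<\omega_1$ there is a strictly decreasing sequence of idempotents $1=d_{\delta,0}>d_{\delta,1}>\cdots$ such that for each $\alpha\le\delta$, some $d_{\delta,n}$ lies below an element of $D_\alpha$. Put
$$c_{\delta,n}=d_{\delta,n}-d_{\delta,n+1},\qquad I_\delta=\bigoplus_{n<\omega}c_{\delta,n}R,\qquad L_\delta=R/I_\delta .$$
The module $L_\delta$ is not projective, as $I_\delta$ is not finitely generated.

\smallskip
\emph{Claim. For each ideal $J$ there is $\alpha<\omega_1$ such that $\Ext^1_R(L_\delta,J)=0$ for all $\delta\ge\alpha$.}

Below every non-zero idempotent there is a non-zero idempotent $d$ such that $d\in J$ or $Jd=0$. So some $D_\alpha$ consists of such idempotents. If $\delta\ge\alpha$, then for some $n$, the idempotent $d=d_{\delta,n}$ satisfies $Jd=dR$ or $Jd=0$. In either case $Jd$ is injective. As $d$ is central and acts on $L_\delta$ as the identity, $\Ext^1_R(L_\delta,J)\cong\Ext^1_R(L_\delta,Jd)=0$. This proves the Claim.

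\smallskip
Let $F$ be a free module with a basis $(z_k\mid k<\omega)$. Choose injections $k_\delta:\omega\to\omega$ $(\delta<\omega_1)$ whose images have pairwise finite intersections. Let $M$ be generated by $F$ and by elements $y_\delta$ $(\delta<\omega_1)$, subject to the relations
$$y_\delta c_{\delta,n}=z_{k_\delta(n)}c_{\delta,n}\qquad(\delta<\omega_1,\ n<\omega).$$
Thus $M$ is the pushout of the inclusion $\bigoplus_\delta I_\delta\subseteq R^{(\omega_1)}$ along a map $\bigoplus_\delta I_\delta\to F$. It follows that the submodule $M_\alpha=F+\sum_{\delta<\alpha}y_\delta R$ is presented by the generators and relations with $\delta<\alpha$, and that $M/M_\alpha\cong\bigoplus_{\delta\ge\alpha}L_\delta$.

Each $M_\alpha$ $(\alpha<\omega_1)$ is projective. Indeed, as $\alpha$ is countable, there are numbers $n_\delta$ $(\delta<\alpha)$ such that the sets $\{k_\delta(n)\mid n\ge n_\delta\}$ are pairwise disjoint. Put $b_k=c_{\delta,n}$ if $k=k_\delta(n)$ with $\delta<\alpha$ and $n\ge n_\delta$, and $b_k=0$ otherwise. The relations with $n\ge n_\delta$ express $z_kb_k$ in terms of $y_\delta d_{\delta,n_\delta}$. Those with $n<n_\delta$ express $y_\delta(1-d_{\delta,n_\delta})$ in terms of the $z_k$. After these eliminations no relations remain, so
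$$M_\alpha\cong\bigoplus_{k<\omega}(1-b_k)R\ \oplus\ \bigoplus_{\delta<\alpha}d_{\delta,n_\delta}R .$$

For an ideal $J$, take $\alpha$ from the Claim. Then $\Ext^1_R(-,J)$ vanishes on $M_\alpha$ and on $M/M_\alpha$, hence on $M$. By Lemma \ref{basic}(2), $M$ is $R$-projective.

If $M$ were projective, it would be a direct sum of countably generated modules by Kaplansky's Theorem. Then some term $M_\alpha$ of the $\omega_1$-filtration $(M_\alpha\mid\alpha<\omega_1)$ would be a direct summand of $M$, and $L_\alpha$ would be projective, a contradiction.
\end{proof}

\section{Weak Diamond and filtrations}

We use the Weak Diamond Principle in the following form, which holds under V = L (see \cite[\S VI.1]{EM}).

\smallskip
\noindent$(\Phi)$ Let $\kappa$ be a regular uncountable cardinal, $E\subseteq\kappa$ a stationary set, and $(X_\alpha\mid\alpha<\kappa)$ a $\kappa$-filtration of a set $X$. Let $P_\alpha:\mathcal P(X_\alpha)\to\{0,1\}$ $(\alpha\in E)$ be any maps. Then there is $\varphi:E\to\{0,1\}$ such that for each $Y\subseteq X$, the set $\{\alpha\in E\mid P_\alpha(Y\cap X_\alpha)=\varphi(\alpha)\}$ is stationary.

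\smallskip
The next lemma adapts the argument of \cite[Theorem 3.2]{T3}. Here the target need not be injective, and the terms of the filtration need not be projective.

\begin{lemma}\label{wd}
Assume $\Phi$. Let $R$ be a ring with $\card(R)\le2^{\aleph_0}$, $I$ a right ideal, and $M$ a $\pi_I$-projective module with a $\kappa$-filtration $(M_\alpha\mid\alpha<\kappa)$. Suppose that for each $\alpha$, every homomorphism $M_\alpha\to R/I$ extends to $M_{\alpha+1}$. Then there is a club $C\subseteq\kappa$ such that $M_\beta/M_\alpha$ is $\pi_I$-projective whenever $\alpha\in C$ and $\alpha<\beta<\kappa$.
\end{lemma}
\begin{proof}
Write $\pi=\pi_I$. Let $E$ be the set of all $\alpha$ such that $M_\beta/M_\alpha$ is not $\pi$-projective for some $\beta>\alpha$, and suppose that $E$ is stationary.

By continuity, homomorphisms into $R/I$ extend from each term of the filtration to all later ones. So if $\beta$ witnesses that $\alpha\in E$, then all larger ordinals do. After restricting the filtration to a club, we can assume that $\alpha+1$ is a witness. Thus for each $\alpha\in E$ there is $h_\alpha:M_{\alpha+1}\to R/I$ which vanishes on $M_\alpha$, but has no lifting $M_{\alpha+1}\to R$ vanishing on $M_\alpha$.

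For each $\alpha<\kappa$ and each $f:M_\alpha\to R/I$, fix an extension $f^+$ to $M_{\alpha+1}$. For $g:M_\alpha\to R$, put $P_\alpha(g)=1$ if $g$ extends to a lifting of $(\pi g)^+$, and $P_\alpha(g)=0$ otherwise. Choose a $\kappa$-filtration $(G_\alpha\mid\alpha<\kappa)$ of a generating set of $M$ such that $G_\alpha$ generates $M_\alpha$. An injection $R\to\mathcal P(\omega)$ lets us code each $g:M_\alpha\to R$ by a subset of $G_\alpha\times\omega$, compatibly with restrictions. So $\Phi$ gives $\varphi:E\to\{0,1\}$ such that for every $g:M\to R$ there is $\alpha\in E$ with $P_\alpha(g\restriction M_\alpha)=\varphi(\alpha)$.

Define $f_\alpha:M_\alpha\to R/I$ by recursion, starting with $f_0=0$ and taking unions at limits. Put $f_{\alpha+1}=f_\alpha^++h_\alpha$ if $\alpha\in E$ and $\varphi(\alpha)=1$, and $f_{\alpha+1}=f_\alpha^+$ otherwise. The union of the $f_\alpha$ has a lifting $g:M\to R$. Take $\alpha\in E$ with $P_\alpha(g\restriction M_\alpha)=\varphi(\alpha)$.

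If $\varphi(\alpha)=0$, then $g\restriction M_{\alpha+1}$ lifts $f_\alpha^+$, so $P_\alpha(g\restriction M_\alpha)=1$, a contradiction. If $\varphi(\alpha)=1$, then $g\restriction M_\alpha$ extends to a lifting $g'$ of $f_\alpha^+$. But then $g\restriction M_{\alpha+1}-g'$ lifts $h_\alpha$ and vanishes on $M_\alpha$, again a contradiction.
\end{proof}

We recall two standard tools. In both, $\mu$ is an infinite cardinal and $\mathcal C$ is a class of $\le\mu$-presented modules.

\smallskip
\noindent\emph{Hill's Lemma} \cite[Theorem 7.10]{GT}. Each $\mathcal C$-filtered module $M$ has a family $\mathcal H$ of submodules with the following properties: $\mathcal H$ contains $0$ and $M$, and is closed under arbitrary sums; $M''/M'$ is $\mathcal C$-filtered for all $M'\subseteq M''$ in $\mathcal H$; and each subset of $M$ of cardinality $\le\mu$ lies in a $\le\mu$-presented member of $\mathcal H$.

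\smallskip
\noindent\emph{Shelah's Singular Compactness Theorem} \cite[Theorem 7.29]{GT}, \cite[IV.3.7]{EM}. Let $\kappa>\mu$ be singular, and let $M$ be $\kappa$-generated. Suppose that for each regular $\nu$ with $\mu<\nu<\kappa$, there is a set of $<\nu$-generated $\mathcal C$-filtered submodules of $M$ which contains $0$, is closed under unions of well-ordered chains of length $<\nu$, and has a member containing any given subset of $M$ of cardinality $<\nu$. Then $M$ is $\mathcal C$-filtered.

\begin{proposition}\label{decon}
Assume $\Phi$. Let $R$ be a ring with $\card(R)\le2^{\aleph_0}$, $\mu$ an infinite cardinal, and $\mathcal I$ a set of at most $\mu$ right ideals. Let $\mathcal C$ be a class of $\le\mu$-presented modules such that $\Ext^1_R(C,R/I)=0$ for all $C\in\mathcal C$ and $I\in\mathcal I$.

Let $M$ be $\mathcal C$-filtered and $\pi_I$-projective for all $I\in\mathcal I$. Then $M$ is filtered by $\le\mu$-presented modules that are $\pi_I$-projective for all $I\in\mathcal I$.
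\end{proposition}
\begin{proof}
Let $\mathcal H$ be given by Hill's Lemma. For $M'\subseteq M''$ in $\mathcal H$ and $I\in\mathcal I$, Eklof's Lemma \cite[Lemma 6.2]{GT} gives $\Ext^1_R(M''/M',R/I)=0$. So every homomorphism $M'\to R/I$ extends to $M''$. Taking $M''=M$, we see that all members of $\mathcal H$ satisfy the hypotheses imposed on $M$.

We use induction on the minimal number $\kappa$ of generators of $M$. If $\kappa\le\mu$, then $M$ is itself $\le\mu$-presented. If $\kappa>\mu$ is singular, we apply the Singular Compactness Theorem to the $<\nu$-generated members of $\mathcal H$, which satisfy the conclusion by induction.

If $\kappa>\mu$ is regular, choose a $\kappa$-filtration of $M$ by members of $\mathcal H$, starting at $0$. Apply Lemma \ref{wd} to each $I\in\mathcal I$, and intersect the resulting clubs, of which there are at most $\mu$. This gives a subfiltration whose consecutive factors are $<\kappa$-generated, $\mathcal C$-filtered, and $\pi_I$-projective for all $I\in\mathcal I$. The inductive hypothesis applies to these factors.
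\end{proof}

\section{Direct products of skew-fields}

\begin{notation}\label{N}
Up to and including Theorem \ref{product}, $R=\prod_{n<\omega}K_n$, where the $K_n$ are skew-fields of cardinality $\le2^{\aleph_0}$. So $R$ is abelian regular, self-injective, and of cardinality $2^{\aleph_0}$. For $A\subseteq\omega$, let $e_A\in R$ be the characteristic function of $A$. We write $e_n=e_{\{n\}}$ and $S=\Soc R=\bigoplus_{n<\omega}e_nR$.
\end{notation}

All simple modules are injective \cite[Proposition 6.18]{G}. Countably presented modules, being flat, have projective dimension $\le1$. A module is non-singular if and only if it has no element $x\ne0$ with $xS=0$. Finitely generated non-singular modules are projective \cite[Theorem 9.2]{G}, and hence so are the countably generated ones.

We will apply Proposition \ref{decon} twice. The maximal ideals will show that every $R$-projective module is filtered by countably presented modules. Only then can the non-injective module $R/S$ serve as a target, and it will yield projectivity. Both steps use the following observations.

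\begin{lemma}\label{obs}
\begin{enumerate}
\item Let $N$ be a $\pi_I$-projective module, and let $x\in N$ satisfy $xS=0$. Then $f(x)=0$ for all $f:N\to R/I$. If $I$ is maximal, then $\ann(x)\not\subseteq I$.
\item Let $A_0\subseteq A_1\subseteq\cdots$ be proper subsets of $\omega$ whose union is $\omega$. Then there is an infinite set $B\subseteq\omega$ such that all the sets $B\cap A_k$ are finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $g:N\to R$ lifts $f$, then $g(x)S=0$, so $g(x)=0$. If $I$ is maximal and $\ann(x)\subseteq I$, then the map $xR\to R/I$ given by $x\mapsto1+I$ extends to $N$ because $R/I$ is injective. This contradicts the first assertion.

(2) Take $B=\{n_k\mid k<\omega\}$, where $n_k\notin A_k$.
\end{proof}

By Lemma \ref{obs}(1), all max-projective modules are non-singular; this is the argument of \cite[Example 2.5]{T1}.

Under GCH there are $\aleph_2$ maximal ideals. So Proposition \ref{decon} can only reduce the problem to $\aleph_2$-generated modules, since $\aleph_2$ clubs in $\omega_2$ may have empty intersection. The next lemma is the key step: at this cardinal, $\aleph_1$ maximal ideals suffice.

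\begin{lemma}\label{aleph2}
Assume $\Phi$ and CH. Then every $\le\aleph_2$-generated max-projective module $M$ is filtered by countably presented modules.
\end{lemma}
\begin{proof}
A $\le\aleph_1$-generated non-singular module is the union of a continuous chain of countably generated projective submodules, so it is filtered by countably presented modules. It therefore suffices to filter $M$ by $\le\aleph_1$-generated non-singular modules. We know that $M$ is non-singular, and we can assume that $\card(M)=\aleph_2$.

For a submodule $N\subseteq M$, put $N^c=\{y\in M\mid yS\subseteq N\}$. Since $S^2=S$, the module $M/N^c$ is non-singular. Since $M$ is non-singular, the map $y\mapsto(ye_n)_{n<\omega}$ from $N^c$ to $N^\omega$ is one-to-one. By CH, $\card(N)\le\aleph_1$ implies $\card(N^c)\le\aleph_1$. Hence $M$ has an $\omega_2$-filtration $(M_\alpha\mid\alpha<\omega_2)$ such that $M/M_{\alpha+1}$ is non-singular for all $\alpha$.

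For each infinite $B\subseteq\omega$, choose a maximal ideal $\m_B$ containing the proper ideal $\{r\in R\mid B\cap\supp r\text{ is finite}\}$. There are at most $\aleph_1$ ideals $\m_B$, and the modules $R/\m_B$ are injective. By Lemma \ref{wd}, there is a club $C\subseteq\omega_2$ of limit ordinals such that $M_\beta/M_\alpha$ is $\pi_{\m_B}$-projective for all $\alpha\in C$, all $\beta>\alpha$, and all $B$.

We claim that $M/M_\alpha$ is non-singular for each $\alpha\in C$. Suppose that $y\in M\setminus M_\alpha$ and $yS\subseteq M_\alpha$.

If $\alpha$ has uncountable cofinality, then all the elements $ye_n$ lie in a single $M_{\gamma+1}$ with $\gamma<\alpha$. As $M/M_{\gamma+1}$ is non-singular, $y\in M_{\gamma+1}$, a contradiction.

So $\alpha$ is the supremum of an increasing sequence of successor ordinals $\alpha_k$ $(k<\omega)$. Put $A_k=\{n<\omega\mid ye_n\in M_{\alpha_k}\}$. These sets increase, and their union is $\omega$. None of them equals $\omega$, because $M/M_{\alpha_k}$ is non-singular and $y\notin M_{\alpha_k}$. Take $B$ from Lemma \ref{obs}(2). If $yr\in M_\alpha$, then $yr\in M_{\alpha_k}$ for some $k$. Then $\supp r\subseteq A_k$, and so $r\in\m_B$. Thus $x=y+M_\alpha$ satisfies $xS=0$ and $\ann(x)\subseteq\m_B$. But $x$ lies in $M_\beta/M_\alpha$ for some $\beta$, which contradicts Lemma \ref{obs}(1).

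This proves the claim. The zero submodule and the $M_\alpha$ with $\alpha\in C$ form the required filtration.
\end{proof}

\begin{lemma}\label{cp}
Every countably presented $\pi_S$-projective module $N$ is projective.
\end{lemma}
\begin{proof}
It suffices to show that $N$ is non-singular. Suppose that $0\ne x\in N$ and $xS=0$. The module $N$ is the direct limit of a sequence of finitely presented, hence projective, modules. In a projective module, the annihilator of each element is generated by an idempotent. So $\ann(x)=\bigcup_{k<\omega}e_{A_k}R$ for an increasing sequence of sets $A_k\subseteq\omega$. These are proper subsets because $x\neq0$, and their union is $\omega$ because $xS=0$.

Take $B$ from Lemma \ref{obs}(2). Then $e_B\ann(x)\subseteq S$, so $x\mapsto e_B+S$ defines a non-zero homomorphism $xR\to R/S$. Since $R$ is injective and $N/xR$ is countably presented,
$$\Ext^1_R(N/xR,R/S)\cong\Ext^2_R(N/xR,S)=0 .$$
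So this homomorphism extends to $N$, which contradicts Lemma \ref{obs}(1).
\end{proof}

\begin{theorem}\label{product}
Assume $\Phi$ and GCH, and let $R$ be as in Notation \ref{N}. Then every module $M$ that is max-projective and $\pi_S$-projective is projective. In particular, DBC holds for $R$.
\end{theorem}
\begin{proof}
First, apply Proposition \ref{decon} with $\mu=\aleph_2$, with $\mathcal I$ the set of all maximal ideals, and with $\mathcal C$ the class of all cyclic modules. This is possible because $\card(R)=\aleph_1$, $\card(\mathcal I)\le2^{\aleph_1}=\aleph_2$, and simple modules are injective. We find that $M$ is filtered by $\le\aleph_2$-presented max-projective modules. By Lemma \ref{aleph2}, $M$ is filtered by countably presented modules.

Next, apply Proposition \ref{decon} with $\mu=\aleph_0$, with $\mathcal I=\{S\}$, and with $\mathcal C$ the class of all countably presented modules. This is possible because $\Ext^1_R(C,R/S)\cong\Ext^2_R(C,S)=0$ for all $C\in\mathcal C$. We find that $M$ is filtered by countably presented $\pi_S$-projective modules. These are projective by Lemma \ref{cp}, and hence so is $M$.
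\end{proof}

We can now prove the classification.

\begin{theorem}\label{main}
Assume $\Phi$ and GCH (for instance, assume V = L). Let $R$ be a left or right self-injective von Neumann regular ring with $\card(R)\le2^{\aleph_0}$. Then the following conditions are equivalent:
\begin{enumerate}
\item every $R$-projective right module is projective;
\item every $R$-projective left module is projective;
\item $R\cong\prod_{i\in\Lambda}M_{n_i}(K_i)$ for some skew-fields $K_i$ and a bounded family of positive integers $n_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
The hypotheses and condition (3) are left-right symmetric, so it suffices to compare (1) with (3).

Assume (1). By Theorem \ref{unbounded}, $R$ has bounded index. By Lemma \ref{basic}(1), DBC holds for each of the abelian rings given by Lemma \ref{structure}. By Theorem \ref{atomless}, none of them is a non-zero ring with zero socle. So they are all products of skew-fields, and (3) holds.

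Assume (3). As $2^{\card(\Lambda)}\le\card(R)\le\aleph_1$, the set $\Lambda$ is countable. Collecting the factors with equal $n_i$, we write $R$ as a finite product of full matrix rings over rings that are completely reducible or as in Notation \ref{N}. Now (1) follows from Theorem \ref{product} and Lemma \ref{basic}(1).
\end{proof}

\begin{corollary}\label{indep}
Let $K$ be a skew-field of cardinality $\le2^{\aleph_0}$.
\begin{enumerate}
\item DBC for the ring $K^\omega$ is independent of ZFC + GCH.
\item DBC fails in ZFC, on both sides, for $\prod_{n\geq1}M_n(K)$ and for the endomorphism ring of a $K$-vector space of dimension $\aleph_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) DBC holds under V = L by Theorem \ref{product}. Since $K^\omega$ is not perfect, DBC fails under SUP \cite{AIPY}, and SUP is consistent with ZFC + GCH \cite{ES}.

(2) Both rings are regular, self-injective on at least one side, of unbounded index, and of cardinality $2^{\aleph_0}$. Apply Theorem \ref{unbounded}.
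\end{proof}

Finally, we show that Theorem \ref{product} has no analogue for sufficiently large products. Recall that a cardinal $\kappa$ is \emph{weakly compact} if it is strongly inaccessible and every tree of height $\kappa$ whose levels have cardinality $<\kappa$ has a cofinal branch. Such a cardinal remains weakly compact in L.

\begin{theorem}\label{wc}
Let $\kappa$ be a weakly compact cardinal, and let $R=\prod_{i<\kappa}K_i$ be a product of skew-fields. Then the ideal $I$ of all elements of bounded support is $R$-projective, but not projective. So DBC fails for every product of at least $\kappa$ skew-fields.
\end{theorem}
\begin{proof}
For $\alpha<\kappa$, let $p_\alpha\in R$ be the characteristic function of the set $\alpha$, so that $I=\bigcup_{\alpha<\kappa}p_\alpha R$. Let $J$ be an ideal and $f:I\to R/J$ a homomorphism. Choose $r_\alpha\in p_\alpha R$ with $f(p_\alpha)=r_\alpha+J$. For $\alpha\le\beta$ we have $r_\beta p_\alpha-r_\alpha\in J$. So $J$ contains the characteristic function of the set
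$$D_{\alpha\beta}=\{i<\alpha\mid r_\beta(i)\neq r_\alpha(i)\}.$$

The sequences $(D_{\alpha\beta}\mid\alpha<\gamma)$, for $\gamma\le\beta<\kappa$, form a tree of height $\kappa$ under end-extension. Its levels have cardinality $<\kappa$ because $\kappa$ is inaccessible. A cofinal branch gives sets $D_\alpha$ $(\alpha<\kappa)$ such that for each $\gamma<\kappa$ there is $\beta\ge\gamma$ with $D_{\alpha\beta}=D_\alpha$ for all $\alpha<\gamma$.

If $i\in(\alpha\setminus D_\alpha)\cap(\alpha'\setminus D_{\alpha'})$, then $r_\alpha(i)=r_\beta(i)=r_{\alpha'}(i)$ for a suitable $\beta$. Hence there is $r\in R$ that agrees with $r_\alpha$ on $\alpha\setminus D_\alpha$ for every $\alpha$. Then $rp_\alpha-r_\alpha$ is supported in $D_\alpha$, so it belongs to $J$. Thus left multiplication by $r$ lifts $f$, and $I$ is $R$-projective.

If $I$ were projective, it would be a direct sum of principal ideals, as $R$ is regular. Their supports would partition $\kappa$ into bounded sets, and each bounded subset of $\kappa$ would meet only finitely many of them. But there would be infinitely many parts, and every countable subset of $\kappa$ is bounded, a contradiction. The last assertion follows from Lemma \ref{basic}(1).
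\end{proof}

\begin{remark}
Two questions remain open. We do not know whether Theorem \ref{atomless} holds in ZFC. Thus, for the rings it covers, such as the ring of Lebesgue measurable functions on $[0,1]$ modulo null sets, DBC fails under CH, but we have not excluded its consistency with $\neg$CH. Nor do we determine the least cardinal $\lambda$, if there is one, such that DBC fails for $\mathbb F_2^{\lambda}$ under V = L. By Theorems \ref{product} and \ref{wc}, it is uncountable and does not exceed any weakly compact cardinal.
\end{remark}

\begin{thebibliography}{AIPY}
\bibitem[AB]{AB} Y.~Alag\"oz, E.~B\"uy\"uka\c{s}\i k, \textit{Max-projective modules}, arXiv:1903.05906.
\bibitem[AIPY]{AIPY} H.~Alhilali, Y.~Ibrahim, G.~Puninski, M.~Yousif, \textit{When $R$ is a testing module for projectivity?}, J. Algebra \textbf{484} (2017), 198--206.
\bibitem[AF]{AF} F.W.~Anderson, K.R.~Fuller, \textit{Rings and Categories of Modules}, 2nd ed., Springer, New York 1992.
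\bibitem[B]{B} R.~Baer, \textit{Abelian groups that are direct summands of every containing abelian group}, Bull. Amer. Math. Soc. \textbf{46} (1940), 800--806.
\bibitem[EM]{EM} P.C.~Eklof, A.H.~Mekler, \textit{Almost Free Modules}, 2nd ed., Elsevier, Amsterdam 2002.
\bibitem[ES]{ES} P.C.~Eklof, S.~Shelah, \textit{On Whitehead modules}, J. Algebra \textbf{142} (1991), 492--510.
\bibitem[F]{F} C.~Faith, \textit{Algebra II. Ring Theory}, Springer, Berlin 1976.
\bibitem[GT]{GT} R.~G\"obel, J.~Trlifaj, \textit{Approximations and Endomorphism Algebras of Modules}, 2nd ed., W. de Gruyter, Berlin 2012.
\bibitem[G]{G} K.R.~Goodearl, \textit{Von Neumann Regular Rings}, 2nd ed., Krieger, Malabar 1991.
\bibitem[O1]{O1} B.L.~Osofsky, \textit{Rings all of whose finitely generated modules are injective}, Pacific J. Math. \textbf{14} (1964), 645--650.
\bibitem[O2]{O2} B.L.~Osofsky, \textit{A generalization of quasi-Frobenius rings}, J. Algebra \textbf{4} (1966), 373--387.
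\bibitem[S]{S} F.~Sandomierski, \textit{Relative Injectivity and Projectivity}, PhD thesis, Penn State University, 1964.
\bibitem[T1]{T1} J.~Trlifaj, \textit{Faith's problem on $R$-projectivity is undecidable}, Proc. Amer. Math. Soc. \textbf{147} (2019), 497--504.
\bibitem[T2]{T2} J.~Trlifaj, \textit{The dual Baer criterion for non-perfect rings}, Forum Math. \textbf{32} (2020), 663--672.
\bibitem[T3]{T3} J.~Trlifaj, \textit{Weak diamond, weak projectivity, and transfinite extensions of simple artinian rings}, arXiv:2112.09643.
\bibitem[Ty]{Ty} D.V.~Tyukavkin, \textit{Regular self-injective rings and $V$-rings}, Algebra and Logic \textbf{33} (1994).
\end{thebibliography}

\end{document}
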